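\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{rtheo}{Renewal Theorem beyond summable variations}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\newcommand{\im}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\PF}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\mean}{\bar\xi}
\DeclareMathOperator{\var}{var}
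\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The sharp modulus of continuity for renewal theorems]{Renewal theorems for dependent interarrival times: the sharp modulus of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study point processes whose interarrival times $W_n=\xi(X_{n+1}X_n\cdots)$ depend on the entire history of a process with finitely many states. For H\"older continuous data, renewal theorems are due to Lalley and Kombrink. We prove such theorems whenever the $n$-th variations are $o(1/(n\log n))$. In this class the variations need not be summable, and the Ruelle-Perron-Frobenius operator need not have a positive continuous eigenfunction. The rate is optimal: with $O$ in place of $o$, Blackwell's theorem fails for a non-lattice $\xi$ driven by a fair coin. More precisely, given a modulus $v_n=o(1/n)$, Blackwell's theorem holds for all non-lattice data with variations $O(v_n)$ if and only if $\liminf_n(v_1+\dots+v_n)/\log\log n=0$. Counting asymptotics for $\mathcal C^1$ iterated function systems follow, without an assumption of bounded distortion.
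\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Renewal theory}
Renewal theory describes how often a sum of waiting times visits a distant window. For independent, identically distributed waiting times the answer is Blackwell's theorem: unless their law lives on a lattice, the expected number of visits converges to the length of the window divided by the mean \cite[Ch.~XI]{Feller}. In this article we determine how strongly the waiting times may depend on the remote past before this statement breaks down.

We work in the model of Kombrink \cite{Kom}. A process $(X_n)_{n\in\Z}$ on a finite alphabet $\Sigma$ follows the transitions allowed by a primitive matrix $A$, so that its history $X_nX_{n-1}\cdots$ is a point of the subshift $(\Sigma_A,\sigma)$. Given the history $x$, the next letter is $i$ with probability $\ee^{\eta(ix)}$, and the interarrival times are $W_n=\xi(X_{n+1}X_n\cdots)$. For functions $f_y\colon\R\to\R$, $y\in\Sigma_A$, the renewal function is
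\begin{equation}\label{eq:N}
N(t,x)=\E_x\sum_{n\ge0}f_{X_nX_{n-1}\cdots}\Big(t-\sum_{k<n}W_k\Big)
=\sum_{n\ge0}\ \sum_{y:\sigma^ny=x}f_y(t-S_n\xi(y))\,\ee^{S_n\eta(y)},
\end{equation}
where $S_n$ denotes the Birkhoff sum. The last expression makes sense without any normalisation of $\eta$, and we use it as the definition. The choice $\eta=0$ gives counting functions.

Lalley \cite{Lalley} found the asymptotics of $N$ for $\eta=0$ and H\"older continuous $\xi$. Kombrink \cite{Kom} treated all H\"older continuous $\eta,\xi$ and general families $(f_y)$, and Kesseb\"ohmer and Kombrink \cite{KK} extended this to infinite alphabets, again for H\"older continuous data. These proofs rest on a spectral gap of the Ruelle-Perron-Frobenius operator $\PF$. Probabilistic renewal theorems for dependent increments include \cite{Kesten,Lalley86,Alsmeyer}. The closest to our setting is Kesten's \cite{Kesten}, which needs no spectral gap but requires that walks started from nearby states stay close for all time, with high probability. This is natural when the variations $\var_n\xi$ are summable, and can fail when they are not (see Ex.~\ref{ex:product}). Summability is also the exact limit of several standard tools: Jenkinson and Zhao \cite{JZ} show that Liv\v sic's theorem, the Walters condition and the Bowen property fail in every class defined by a non-Dini modulus.

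The renewal theorem nevertheless extends further. Let $\delta$ be such that $\phi=\eta-\delta\xi$ has pressure zero. Let $\nu$ be the eigenmeasure of $\PF_\phi$ and let $\mean$ be the mean of $\xi$ under the equilibrium state of $\phi$. Call $\xi$ non-lattice if its sums over periodic orbits generate a dense subgroup of $\R$. The following summarises Thms.~\ref{thm:main} and \ref{thm:counter}.

\begin{rtheo}
Suppose that $\var_n\eta+\var_n\xi=o(1/(n\log n))$, that $\mean>0$, and that $(f_y)$ satisfies the integrability conditions of Sec.~\ref{sec:RT}.
\begin{enumerate}
\item If $\xi$ is non-lattice then, uniformly for $x\in\Sigma_A$,
\[
\lim_{t\to\infty}\frac{\ee^{-\delta t}N(t,x)}{\PF_\phi^{\lfloor t\rfloor}\one(x)}=\frac1{\mean}\int_{\Sigma_A}\int_{\R}\ee^{-\delta s}f_y(s)\dd s\dd\nu(y).
\]
\item If $\xi$ is lattice, the same holds after averaging $t$ over one period.
\item Statement \textup{(i)} becomes false if $o$ is replaced by $O$, even when $(X_n)$ is a sequence of fair coin tosses.
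\end{enumerate}
\end{rtheo}

For H\"older continuous data the denominator converges to the eigenfunction of $\PF_\phi$, which gives the asymptotic of \cite{Kom}. In general it need not converge and cannot be omitted. In the probabilistic case $\PF_\eta\one=\one$, $\delta=0$, it equals one, and we obtain an exact criterion (Cor.~\ref{cor:iff}). If $v_n=o(1/n)$ is non-increasing and $V_n=v_1+\dots+v_n$, then Blackwell's theorem holds for all non-lattice data with variations $O(v_n)$ if and only if
\[
\liminf_{n\to\infty}V_n/\log\log n=0.
\]

The double logarithm arises as follows. A periodic orbit provides a local change of the history which shifts the clock by an amount away from a given lattice. Dependence on the past may erode this shift, but only by about $V_{d'}-V_d$ between the depths $d$ and $d'$. Making the change twice restores the shift, at the price of squaring its probability. At depth $n$ we are left with probability $\exp(-\ee^{CV_n})$, which is large enough when $V_n$ is small compared with $\log\log n$. The counterexample runs this mechanism backwards.

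Some of our tools have well-known antecedents. The passage from resolvents to renewal functions follows \cite{Lalley,Kom}. Approximation by potentials of finite range is standard, see e.\,g.\ \cite{Pollicott}, and geometrically growing blocks are used for $g$-measures in \cite{JOP}. The hierarchy of isolated clusters in the counterexample is modelled on the sparsity arguments of G\'acs \cite{Gacs}, in the form given in \cite{DRS}.

\subsection{An application -- counting in $\mathcal C^1$ iterated function systems}
Let $g_1,\dots,g_M\colon[0,1]\to[0,1]$ be $\mathcal C^1$ maps with $0<|g_i'|<1$, and write $g_u=g_{u_1}\circ\dots\circ g_{u_n}$ for a word $u$. Suppose that each $\log|g_i'|$ has a modulus of continuity which is $o\big(1/(\log\frac1r\,\log\log\frac1r)\big)$ as $r\to0$. This does not imply bounded distortion. If $\pi$ denotes the coding map of the attractor, then $\xi(y)=-\log|g'_{y_1}(\pi\sigma y)|$ satisfies $\var_n\xi=o(1/(n\log n))$. Assume that the numbers $\log|g_u'(p_u)|$, where $p_u$ is the fixed point of $g_u$, generate a dense subgroup of $\R$. Cor.~\ref{cor:count} then gives, uniformly for $p$ in the attractor,
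\[
\#\{u\mid |g_u'(p)|\ge\ee^{-t}\}\sim\frac{\ee^{\delta t}}{\delta\mean}\sum_{|u|=\lfloor t\rfloor}|g_u'(p)|^{\delta}\qquad(t\to\infty),
\]
where $\delta$ is the zero of $s\mapsto P(-s\xi)$.

\subsection{Organisation of the article}
Sec.~\ref{sec:prelim} collects notation and distortion estimates. Sec.~\ref{sec:results} states the theorems and derives their corollaries. The proofs occupy Sec.~\ref{sec:proofs}: resolvent bounds are established in Secs.~\ref{sec:range} and \ref{sec:analytic}, the renewal theorem in Sec.~\ref{sec:proofmain}, and its optimality in Sec.~\ref{sec:proofcounter}.

\section{Ruelle-Perron-Frobenius theory -- non-summable variations}\label{sec:prelim}

\subsection{Subshifts of finite type}
Let $\Sigma$ be a finite set with at least two elements, let $A$ be a primitive matrix of zeros and ones indexed by $\Sigma$, and put $\Sigma_A=\{x\in\Sigma^{\N}\mid A(x_k,x_{k+1})=1\text{ for all }k\}$. We write $\sigma$ for the left shift and $S_ng=\sum_{k<n}g\circ\sigma^k$. All words are understood to be admissible. The length of a word $w$ is $|w|$ and its cylinder is $[w]$. Fix $q\ge1$ with $A^{q+1}>0$ and, for each ordered pair of letters, a word of length $q$ which may stand between them. For a word $u$ and a finite or infinite word $w$, we denote by $u*w$ the concatenation of $u$ and $w$ through the appropriate connecting word.

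\subsection{Moduli of continuity}
Let $\var_ng=\sup\{|g(x)-g(y)|\mid x_k=y_k\text{ for }k\le n\}$. A \emph{modulus} is a non-increasing sequence $v=(v_n)_{n\ge1}$ of positive numbers tending to zero. We put $V_n=v_1+\dots+v_n$ and let $\mathcal F_v$ be the space of functions $g\colon\Sigma_A\to\R$ with $\var_ng=O(v_n)$. Our basic hypothesis is
\begin{equation}\label{eq:V}
nv_n\to0\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{V_n}{\log\log n}=0.\tag{V}
\end{equation}
It holds if $v$ is summable, and if $v_n=o(1/(n\log n))$. Its first part implies $V_n=o(\log n)$, and $V_{Kn}-V_n\to0$ for each $K\in\N$.

A \emph{scale} is a power of two. A sequence of scales $D\to\infty$ is \emph{good} if, along it,
\[
V_D=o(\log\log D),\qquad V_{D^3}-V_D\to0,\qquad v_D\,D\log D\to0.
\]
If $v_n=o(1/(n\log n))$, every sequence of scales tending to infinity is good.

\begin{lemma}
Under \eqref{eq:V} a good sequence exists.
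\end{lemma}
\begin{proof}
Let $n_j=2^{8^j}$ and $\e>0$. By \eqref{eq:V} and monotonicity there are arbitrarily large $J$ with $V_{n_{2J}}\le\e J$. Choose $j\in[J,2J)$ with $V_{n_{j+1}}-V_{n_j}\le\e$. The interval $(n_j,n_j^2]$ contains $8^j$ scales, and each satisfies $Dv_D\le2(V_D-V_{D/2})$. So one of them has $Dv_D\le2\e8^{-j}$. For this scale $v_DD\log D\le4\e$, $V_{D^3}-V_D\le\e$ and $V_D\le\e j\le\e\log\log D$.
\end{proof}

\begin{definition}\label{def:lattice}
Let $\Gamma$ be the closed subgroup of $\R$ generated by $\{S_n\xi(x)\mid\sigma^nx=x\}$. The function $\xi$ is \emph{non-lattice} if $\Gamma=\R$, and \emph{lattice with span} $a>0$ if $\Gamma=a\Z$. A frequency $\theta\in\R$ is \emph{resonant} if $\theta\Gamma\subseteq2\pi\Z$.
\end{definition}

If $\Gamma=\{0\}$, closing up words by connecting words gives $\|S_n\xi\|_\infty=o(n)$, so this case does not occur when $\xi$ has a positive mean.

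\begin{remark}
In \cite{Lalley,Kom} a function is called lattice if it is continuously co-homologous to one with values in a discrete subgroup. For summable variations the two definitions agree, by Liv\v sic's theorem. In general, functions that are non-lattice in our sense are non-lattice in theirs, but the converse relies on Liv\v sic's theorem, which is no longer available \cite{JZ}.
\end{remark}

\subsection{Pressure, eigenmeasure and equilibrium state}
For continuous $\phi$ let $\PF_\phi g(x)=\sum_{\sigma y=x}\ee^{\phi(y)}g(y)$. We use the following standard facts for real $\phi$, see \cite{Bowen,WaltersBook}. The functions $n^{-1}\log\PF_\phi^n\one$ converge uniformly to the pressure $P(\phi)$, which is convex and $1$-Lipschitz in $\phi$. The pressure is the maximum of $\mathrm{entropy}(\mu)+\mu(\phi)$ over invariant probability measures $\mu$, and the maximisers are the equilibrium states. There is a probability measure $\nu$ with $\PF_\phi^*\nu=\ee^{P(\phi)}\nu$, and it has full support.

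Suppose now that $P(\phi)=0$ and $\var_n\phi\le v_n$ for all $n$. Throughout, $c$ and $C$ denote positive constants which depend only on the data fixed at that point and may change from line to line. For $|w|=n$ we have $|S_n\phi(wx)-S_n\phi(wy)|\le V_n$. Comparing $wy$ with $w*x$ gives $\max\PF_\phi^n\one\le C\ee^{V_n}\min\PF_\phi^n\one$. As $\nu(\PF_\phi^n\one)=1$,
\begin{equation}\label{eq:Zn}
c\,\ee^{-V_n}\le\PF_\phi^n\one\le C\ee^{V_n}.
\end{equation}
From $\nu[uw]=\int_{[w]}\ee^{S_{|u|}\phi(ux)}\dd\nu(x)$ we obtain in the same way
\begin{equation}\label{eq:quasi}
\nu[u*w]\ge c\,\ee^{-V_{|u|}}\nu[u]\,\nu[w]\qquad\text{and}\qquad\nu[u]\ge c\,\ee^{-V_{|u|}}\,\ee^{S_{|u|}\phi(ux)}.
\end{equation}

\begin{proposition}\label{prop:unique}
Let $v$ satisfy \eqref{eq:V} and let $\phi\in\mathcal F_v$ have pressure zero. Then the eigenmeasure $\nu$ and the equilibrium state $\mu$ of $\phi$ are unique.
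\end{proposition}

Uniqueness results of this kind are familiar, compare \cite{Berbee,JOP}. We give a proof in Sec.~\ref{sec:range} because we need the accompanying estimates.

\section{Renewal theorems}\label{sec:results}

\subsection{The renewal theorem and its optimality}\label{sec:RT}
Let $v$ be a modulus satisfying \eqref{eq:V}, let $\eta,\xi\in\mathcal F_v$, and let $\delta\in\R$ be such that $\phi=\eta-\delta\xi$ has pressure zero. With $\nu,\mu$ from Prop.~\ref{prop:unique} we assume that
\[
\mean:=\mu(\xi)>0.
\]
If some $S_n\xi$ is strictly positive, as in \cite{Kom}, there is a unique such $\delta$ and $\mean>0$ is automatic. Write $\PF=\PF_\phi$ and
\[
H(t,x)=\PF^{\lfloor t\rfloor}\one(x),\qquad\Lambda_j=\max_{0\le n\le j}\exp\|\log\PF^n\one\|_\infty,\qquad F(y,s)=\ee^{-\delta s}f_y(s).
\]
The conditions on $(f_y)$ are as follows.
\begin{enumerate}[label=(R\arabic*),ref=(R\arabic*)]
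\item\label{R1} $F$ is Borel measurable, and continuous at $(\nu\otimes\mathrm{Leb})$-almost every point.
\item\label{R2} $\sum_{j\in\Z}\Lambda_{|j|}\sup_{\Sigma_A\times[j,j+1]}|F|<\infty$.
\end{enumerate}
If $\PF$ has a strictly positive continuous eigenfunction then $\Lambda$ is bounded, and the two conditions are a form of direct Riemann integrability. If $v_n=o(1/(n\log n))$ then $\Lambda_j\le(\log j)^{o(1)}$, by \eqref{eq:Zn}. Finally, set
\[
\widehat N(t,x)=\frac{\ee^{-\delta t}N(t,x)}{H(t,x)},\qquad G=G(F)=\frac1{\mean}\int_{\Sigma_A}\int_\R F(y,s)\dd s\dd\nu(y).
\]

\begin{theorem}[Renewal theorem]\label{thm:main}
Assume \ref{R1}, \ref{R2} and at least one of the following.
\begin{enumerate}[label=\textup{(\Alph*)},ref=(\Alph*)]
\item\label{A} $v_n=o(1/(n\log n))$.
\item\label{B} $\PF$ has a strictly positive continuous eigenfunction $h$, normalised by $\nu(h)=1$.
\end{enumerate}
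Then the following hold as $t\to\infty$, uniformly for $x\in\Sigma_A$.
\begin{enumerate}
\item If $\xi$ is non-lattice then $\widehat N(t,x)\to G$.
\item If $\xi$ is lattice with span $a$ then $a^{-1}\int_t^{t+a}\widehat N(r,x)\dd r\to G$. If, in addition, $F$ is continuous and $\xi-\zeta=\psi-\psi\circ\sigma$ with $\psi$ continuous and $\zeta(\Sigma_A)\subseteq a\Z$, then
\[
\widehat N(t,x)-\frac a{\mean}\int_{\Sigma_A}\sum_{l\in\Z}F\big(y,\,t+\psi(x)-\psi(y)+la\big)\dd\nu(y)\to0.
\]
\item In both cases $t^{-1}\int_0^t\widehat N(r,x)\dd r\to G$.
\end{enumerate}
Under \ref{B}, moreover, $H(t,x)\to h(x)$ uniformly.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:counter}
Let $v$ be a modulus with $nv_n\to0$ and $\liminf_nV_n/\log\log n>0$, for instance $v_n=1/((n+1)\log(n+1))$. Let $\Sigma_A=\{0,1\}^{\N}$, $\eta=-\log2$ and $f_y=\one_{[0,1/2]}$. There is a non-lattice $\xi\in\mathcal F_v$ with $\xi\ge1$ such that $\lim_{t\to\infty}N(t,x)$ does not exist for all $x$ in a set of Bernoulli measure at least $3/4$.
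\end{theorem}

Here $\delta=0$ and $H\equiv1$, so the second part of \eqref{eq:V} is the only hypothesis of Thm.~\ref{thm:main} that fails. Rescaling time shows that no constant $c>0$ is small enough for $\var_n\xi\le c/(n\log n)$ to suffice.

\subsection{Corollaries to Thms.~\ref{thm:main} and \ref{thm:counter}}

\subsubsection{An exact criterion for Blackwell's theorem}
If $\PF_\eta\one=\one$, then \ref{B} holds with $\delta=0$ and $h=\one$. The two theorems therefore combine as follows.

\begin{corollary}\label{cor:iff}
For a modulus $v$ with $nv_n\to0$ the following are equivalent.
\begin{enumerate}
\item For every primitive $A$, every $\eta\in\mathcal F_v$ with $\PF_\eta\one=\one$, every positive non-lattice $\xi\in\mathcal F_v$, every bounded interval $I$ and every $x$, the quantity $\E_x\#\{n\mid W_0+\dots+W_{n-1}\in t+I\}$ converges as $t\to\infty$.
\item $\liminf_{n\to\infty}V_n/\log\log n=0$.
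\end{enumerate}
In this case the limit is $|I|/\mean$, uniformly in $x$.
\end{corollary}

\subsubsection{Summable variations}
A potential of summable variations has a strictly positive continuous eigenfunction \cite{Walters}. Thus \ref{B} applies with $v_n=\var_n\eta+\var_n\xi+2^{-n}$.

\begin{corollary}
If $\eta$ and $\xi$ have summable variations and $\mean>0$, then Thm.~\ref{thm:main} holds with $h(x)$ in place of $H(t,x)$ and with $\Lambda_j$ replaced by $1$ in \ref{R2}.
\end{corollary}

Non-negative Borel families that are equi directly Riemann integrable in the sense of \cite[Sec.~3.1]{Kom} satisfy these conditions. H\"older continuity of $y\mapsto f_y(t)$ and exponential decay on the negative half-axis, both assumed there, are not needed.

\subsubsection{Counting measures}
Taking $\eta=0$ and $f_y=\one_{[0,\infty)}$ extends the non-lattice theorem of \cite{Lalley}.

\begin{corollary}\label{cor:count}
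Let $\xi$ be non-lattice, with $\var_n\xi=o(1/(n\log n))$ and some $S_n\xi$ strictly positive. Let $\delta>0$ solve $P(-\delta\xi)=0$. Then, uniformly in $x$,
\[
\#\{(n,y)\mid\sigma^ny=x,\ S_n\xi(y)\le t\}\sim\frac{\ee^{\delta t}}{\delta\mean}\,\PF_{-\delta\xi}^{\lfloor t\rfloor}\one(x)\qquad(t\to\infty).
\]
\end{corollary}

\begin{example}\label{ex:product}
On $\{0,1\}^{\N}$ let $\xi(x)=b+\sum_ka_kx_k$ with $a_k,b>0$, a potential of product type as in \cite{CDLS}. Suppose that $\tau_n=\sum_{k>n}a_k$ equals $1/(n\log n\log\log n)$ for large $n$, and that $\tau_0/b$ is irrational. Then Cor.~\ref{cor:count} applies. For $|w|=n$ we have $S_n\xi(w1^\infty)-S_n\xi(w0^\infty)=\tau_1+\dots+\tau_n\to\infty$. Hence $H(t,1^\infty)/H(t,0^\infty)\to0$, and no asymptotic of the form $G(x)\ee^{\delta t}$ with $0<G(x)<\infty$ can hold for all $x$.
\end{example}

\begin{remark}
Three questions are not settled here. If \eqref{eq:V} holds but neither \ref{A} nor \ref{B} does, our proof gives convergence only along a sequence of times, see \eqref{eq:claim}. Irregular moduli which satisfy the second part of \eqref{eq:V} but not the first are not classified. Finally, the obstruction in Thm.~\ref{thm:counter} comes from $\xi$, and we do not claim that the hypothesis on $\eta$ alone is optimal.
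\end{remark}

\section{Proofs of the renewal theorems}\label{sec:proofs}
In Secs.~\ref{sec:range} to \ref{sec:proofmain} we assume \eqref{eq:V}. After multiplying $v$ by a constant, we may suppose that $\var_n\phi\le v_n$ and $\var_n\xi\le v_n$.

\subsection{Approximation by potentials of finite range}\label{sec:range}
Let $E_d$ be the space of complex functions of the first $d$ letters. Choose a point in each cylinder of length $d+1$, and let $\xi_d\in E_{d+1}$ agree with $\xi$ at these points. Define $\phi_d$ likewise, and subtract a constant so that $P(\phi_d)=0$. Then
\[
\|\xi-\xi_d\|_\infty\le v_d,\qquad\|\phi-\phi_d\|_\infty\le2v_d,
\]
and the $j$-th variations of $\xi_d,\phi_d$ are at most $v_j$ and vanish for $j>d$.

Put $L_{d,z}=\PF_{\phi_d+z\xi_d}$ and $L_d=L_{d,0}$. These operators map $E_{k+1}$ to $E_k$ for $k\ge d$. The Perron-Frobenius theorem provides a positive $h_d\in E_d$ and a probability measure $\nu_d$ with $L_dh_d=h_d$, $L_d^*\nu_d=\nu_d$ and $\nu_d(h_d)=1$. We write
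\[
\mu_d=h_d\nu_d,\qquad\mean_d=\mu_d(\xi_d),\qquad\Pi_df=\nu_d(f)h_d,\qquad\|f\|_d=\|f/h_d\|_\infty.
\]
For real $\theta$ the operator $L_{d,\im\theta}$ does not increase $\|\cdot\|_d$.

The proof of \eqref{eq:Zn} gives $c\ee^{-V_d}\le h_d\le C\ee^{V_d}$. For $0\le f\in E_d$, comparing $w*x$ with $wy$ for $|w|=d$ shows that $L_d^{d+q}f(x)\ge c\ee^{-V_d}L_d^df(y)$. Integrating in $y$ yields $L_d^{d+q}f\ge c\ee^{-2V_d}\Pi_df$. By Doeblin's argument,
\begin{equation}\label{eq:doeblin}
\|L_d^nf-\Pi_df\|_d\le2\big(1-c\ee^{-2V_d}\big)^{\lfloor n/(d+q)\rfloor}\|f\|_d\qquad(f\in E_d).
\end{equation}
Let $\osc$ denote the diameter of the range of a function. Let $b_d$ and $r_d(\theta)\le\infty$ be the least constants such that, for all $f\in E_d$,
\[
\osc(f/h_d)\le b_d\|f-L_df\|_d,\qquad\|f\|_d\le r_d(\theta)\|f-L_{d,\im\theta}f\|_d.
\]
Summing \eqref{eq:doeblin} over $n$ gives $b_d\le Cd\ee^{2V_d}$. The next two lemmas remove the exponential factor and carry bounds from one scale to all larger ones.

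\begin{lemma}\label{lem:jump}
There is $\e_0>0$ such that the following hold for $d<D$.
\begin{enumerate}
\item If $(b_d+D)v_d\le\e_0$ then $b_D\le\frac32(b_d+2D)$.
\item If $(b_d+r_d(\theta)+D)(1+|\theta|)v_d\le\e_0$ then $r_D(\theta)\le\frac32(r_d(\theta)+D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|L_{D,\im\theta}f-L_{d,\im\theta}f\|_d\le C(1+|\theta|)v_d\|f\|_d$. For $f\in E_D$, the function $L_d^{D-d}f$ lies in $E_d$ and is within distance $D\|f-L_df\|_d$ of $f$. Therefore
\begin{equation}\label{eq:jump}
\osc(f/h_d)\le(b_d+2D)\|f-L_df\|_d\le(b_d+2D)\|f-L_Df\|_d+C\e_0\|f\|_d.
\end{equation}
For $f=h_D$ this shows that $h_D/h_d$ is constant up to a factor $1+O(\e_0)$. So the norms $\|\cdot\|_d$ and $\|\cdot\|_D$ are proportional up to such a factor.

Given $f\in E_D$ and $y\in\Sigma_A$, apply \eqref{eq:jump} to $g=f-f(y)h_D/h_D(y)$. Since $g(y)=0$, we have $\|g\|_d\le\osc(g/h_d)$, and the last term can be absorbed. Hence $\|g\|_D\le(1+O(\e_0))(b_d+2D)\|f-L_Df\|_D$. As $y$ is arbitrary, (i) follows. In the same way,
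\[
\|f\|_d\le(r_d(\theta)+D)\|f-L_{d,\im\theta}f\|_d\le(r_d(\theta)+D)\|f-L_{D,\im\theta}f\|_d+C\e_0\|f\|_d,
\]
which gives (ii).
\end{proof}

\begin{lemma}\label{lem:propagate}
All large scales $D$ satisfy $b_D\le12D$. Moreover, for $K\ge6$ and $\theta_0>0$ there is $D_0=D_0(K,\theta_0)$ with the following property. If $d\ge D_0$ is a scale, $|\theta|\le\theta_0$ and $r_d(\theta)\le Kd$, then $r_D(\theta)\le KD$ for all scales $D\ge d$.
\end{lemma}
\begin{proof}
Let $d$ be a large member of a good sequence, so that $b_d\le d\log d$. Lem.~\ref{lem:jump}(i) applies to the scale $D\in[d\log d,2d\log d)$ and gives $b_D\le12D$. Since $Dv_D\to0$, it can then be applied to each doubling, with $b_{2D}\le\frac32(12D+4D)=12\cdot2D$. Similarly, $r_D(\theta)\le KD$ gives $r_{2D}(\theta)\le\frac32(K+2)D\le K\cdot2D$.
\end{proof}

Call a sequence of pairs $(D,t)$ \emph{tuned} if $D$ runs through a good sequence, $t/(D\log D)\to\infty$ and $tv_D\to0$. Every good sequence can be completed to a tuned one, and bounded changes of $t$ preserve this property. Under \ref{A}, every sequence $t\to\infty$ can be completed to a tuned one: take the largest scale $D\le t/(\omega\log t)$, where $\omega\to\infty$ sufficiently slowly.

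\begin{proof}[Proof of Prop.~\ref{prop:unique}]
Let $(D,t)$ be tuned, $n=\lfloor t\rfloor$, and let $f\ge0$ be locally constant. Then $\PF^nf=\ee^{O(nv_D)}L_D^nf$. As $V_D=o(\log\log D)$, \eqref{eq:doeblin} gives $\|L_D^nf-\Pi_Df\|_D\to0$. Thus $\PF^nf=(\nu_D(f)+o(1))h_D$. Integrating against any eigenmeasure $\nu$ yields $\nu(f)=(\nu_D(f)+o(1))\nu(h_D)$, and the case $f=\one$ shows that $\nu(h_D)\to1$. So $\nu$ is unique. By approximation, along tuned sequences and for all continuous $f$,
\begin{equation}\label{eq:ratio}
\nu_D(f)\to\nu(f)\qquad\text{and}\qquad\PF^{\lfloor t\rfloor}f/h_D\to\nu(f)\ \text{ uniformly}.
\end{equation}

Next let $D$ be a large scale, and let $f\in E_{D+1}$ be real with $\|f\|_\infty\le C$. Put $Qg=L_D(h_Dg)/h_D$. By Lem.~\ref{lem:propagate} the equation $u-Qu=Qf-\mu_D(f)$ has a real solution $u\in E_D$ with $\|u\|_\infty\le CD$. For $|s|\le c/D$ we get
\[
Q\big(\ee^{sf}(1+su)\big)=(1+su)\big(1+s\mu_D(f)+O(Ds^2)\big),
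\]
and therefore
\begin{equation}\label{eq:pressure}
P(\phi_D+sf)\le s\mu_D(f)+CDs^2.
\end{equation}
Every equilibrium state $\mu$ satisfies $s\mu(f)\le P(\phi+sf)\le s\mu_D(f)+CDs^2+2v_D$. Choosing $s=\pm\sqrt{v_D/D}$ gives $|\mu(f)-\mu_D(f)|\le C\sqrt{Dv_D}\to0$. Hence $\mu$ is unique.
\end{proof}

The last estimate also shows that $\mean_D\to\mean$. From now on we use $\mean>0$. By \eqref{eq:pressure} with $f=\xi_D$ and $s_0=\sqrt{v_D/D}$ for one large scale $D$, we have $P(\phi-s_0\xi)\le-s_0\mean_D+Cv_D<0$. Fix this $s_0$. Then there is $\kappa>0$ such that, for all $n$ and all large $D$,
\begin{equation}\label{eq:tail}
\PF^n_{\phi-s_0\xi}\one\le C\ee^{-\kappa n}\qquad\text{and}\qquad L^n_{D,-s_0}\one\le C\ee^{-\kappa n}.
\end{equation}

\subsection{Analytic properties of the approximating operators}\label{sec:analytic}
Fix a non-resonant frequency $\theta$, and let $\langle s\rangle$ be the distance from $\theta s/2\pi$ to $\Z$. For a word $w$ with $|w|\ge d$, let $\xi_d[w]$ be the sum of $\xi_d$ over the $|w|-d$ windows of length $d+1$ in $w$. Define $\phi_d[w]$ likewise. Two words are \emph{$d$-matched} if they have length at least $d$, the same first $d$ letters and the same last $d$ letters. For such words $w,w'$, the difference $\xi_d[aw'b]-\xi_d[awb]$ does not depend on the words $a,b$. It is also stable under a change of range.

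\begin{lemma}\label{lem:local}
Let $w,w'$ be $d$-matched words of length at most $\ell$, and let $d\le d'\le|b|$. Then
\[
\big|\xi_{d'}[aw'b]-\xi_{d'}[awb]-(\xi_d[w']-\xi_d[w])\big|\le8\ell v_d+V_{d'}-V_d,
\]
and the same holds for $\phi$.
\end{lemma}
\begin{proof}
Consider the windows of length $d'+1$. Those starting in the last $d$ letters of $w$ or $w'$, or in $b$, coincide for the two words. On each window starting earlier in $w$ or $w'$, replacing $\xi_{d'}$ by $\xi_d$ costs at most $4v_d$. The two windows starting $j\ge1$ letters before $w$ and $w'$ agree in their first $j+d$ letters. They contribute at most $v_{j+d}$, and nothing if $j+d>d'$.
\end{proof}

A \emph{$d$-switch} is an injective map $w\mapsto w'$, from a set $\mathcal W$ of words of one common length to words of one common length, such that $w,w'$ are $d$-matched and
\[
\big\langle\xi_d[w']-\xi_d[w]\big\rangle\ge\tfrac14\qquad(w\in\mathcal W).
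\]
Its \emph{length} is the larger of the two lengths. Its \emph{mass} is $\sum_{w\in\mathcal W}\min(\nu[w],\nu[w'])$.

\begin{lemma}\label{lem:switch}
For all large $D$ in a good sequence there is a $D$-switch of length at most $30D$ and mass at least $D^{-1/2}$.
\end{lemma}
\begin{proof}
As $\theta$ is non-resonant, there is a word $p$ with $p^\infty\in\Sigma_A$ and $\langle S_{|p|}\xi(p^\infty)\rangle>0$. After replacing $p$ by a power, this quantity is at least $1/3$. Let $\e=\pi/(8|\theta|)$. Fix $d_0\ge5q$ so large that $96dv_d\le\e$ for all $d\ge d_0$, and that $p^j\mapsto p^{j+1}$, with $j=\lceil d_0/|p|\rceil$, is a $d_0$-switch of length at most $12d_0$.

Suppose we have a $d$-switch of length at most $12d$ and mass $\ee^{-K}$, where $d_0\le d<D$. Let $d'\le D$ be maximal with $V_{d'}-V_d\le\e$. Consider the map
\[
u*w*\tilde u\longmapsto u*w'*\tilde u\qquad(w\in\mathcal W,\ |u|=|\tilde u|=d').
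\]
It is injective and pairs $d'$-matched words. By \eqref{eq:quasi}, its mass is at least $\ee^{-K-C(1+V_D)}$. By Lem.~\ref{lem:local}, each difference $\Delta$ of the $\xi_{d'}$-sums satisfies $\langle\Delta\rangle\ge\frac14-\frac{|\theta|\e}{\pi}=\frac18$.

Sort the pairs according to whether $\theta\Delta/2\pi$ lies, modulo one, in $[\frac14,\frac34]$, in $[\frac18,\frac14)$ or in $(\frac34,\frac78]$, and keep the class of largest mass. The first class is a $d'$-switch. For either of the other two, take the map $w_1*w_2\mapsto w_1'*w_2'$, with both pairs from that class. The differences add, so this is a $d'$-switch. In all cases we obtain a $d'$-switch of length at most $24d+4d'+5q\le30d'$ and of mass $\ee^{-K'}$, where
\[
K'\le2K+C(1+V_D).
\]

If $d'<D$, the choice of $d_0$ ensures that $d'\ge4d$ and $V_{d'}-V_d\ge\e/2$. The new length is then at most $12d'$, and we repeat the step. After at most $1+2V_D/\e$ steps we reach a $D$-switch with
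\[
K\le C(1+V_D)\,2^{2V_D/\e}=(\log D)^{o(1)}.\qedhere
\]
\end{proof}

A switch of this mass occurs many times in a typical word of length $D^3$. Applying it once, at its first occurrence, produces cancellation.

\begin{proposition}\label{prop:cancel}
If $\theta$ is non-resonant, then $r_{D^3}(\theta)\le96D^3$ for all large $D$ in a good sequence.
\end{proposition}
\begin{proof}
Take the switch of Lem.~\ref{lem:switch}. Put $m=D^3$, $\ell=|w'|-|w|$, $\varrho(w)=\nu[w']/\nu[w]$ and $L=L_{m,\im\theta}$. Let $f\in E_m$ with $\|f\|_m\le1$, and fix $x$. For a word $u$ of length $n$ with $ux\in\Sigma_A$, put
\[
p(u)=\ee^{S_n\phi_m(ux)}\frac{h_m(ux)}{h_m(x)},\qquad\gamma(u)=\ee^{\im\theta S_n\xi_m(ux)}\frac{f(ux)}{h_m(ux)}.
\]
Then $|\gamma|\le1$, $\sum_{|u|=n}p(u)=1$ and $L^nf(x)/h_m(x)=\sum_{|u|=n}p(u)\gamma(u)$. We use the three lengths $n=4m-\ell,\,4m,\,4m+\ell$, regarded as three separate copies if $\ell=0$.

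\emph{Pairing the words.} After the first $m$ letters of $u$, mark $J=\lfloor m/(31D)\rfloor$ consecutive blocks of length $31D$. A block \emph{carries} a word if that word occurs in it directly after the first $q$ letters of the block. Define
\[
a_j^+(u)=\tfrac12\min(1,\varrho(w))\ \text{ if block $j$ carries }w\in\mathcal W,\qquad
a_j^-(u)=\tfrac12\min(1,\varrho(w)^{-1})\ \text{ if block $j$ carries }w',
\]
and let these numbers be zero otherwise. When $a_j^+(u)>0$, let $T_j^+u$ arise from $u$ by replacing this occurrence of $w$ by $w'$. When $a_j^-(u)>0$, define $T_j^-u$ by the reverse replacement. Put $a_j=a_j^++a_j^-$ and
\[
\lambda_j^\pm(u)=p(u)\,a_j^\pm(u)\prod_{i<j}(1-a_i(u)),\qquad\text{so that}\qquad\sum_{j,\pm}\lambda_j^\pm(u)=p(u)\Big(1-\prod_{j\le J}(1-a_j(u))\Big).
\]

Let $|u|=4m$ and $\tilde u=T_j^\pm u$. Then $|\tilde u|=4m\pm\ell$ and $T_j^\mp\tilde u=u$, and the two words agree up to the start of block $j$. In particular, $f$ and $h_m$ take the same values at $ux$ and $\tilde ux$. Lem.~\ref{lem:local} applies with $d=D$ and $d'=m$, and its error is $o(1)$ because $D$ is good. Furthermore, $\log\varrho(w)=\phi_D[w']-\phi_D[w]+O(Dv_D)$: compare $S_{|w'|}\phi(w'y)$ with $S_{|w|}\phi(wy)$ and integrate over $y$. Hence, uniformly,
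\[
p(\tilde u)=(1+o(1))\varrho(w)^{\pm1}p(u),\qquad\lambda_j^\mp(\tilde u)=(1+o(1))\lambda_j^\pm(u).
\]
Also $\gamma(\tilde u)=\ee^{\im\alpha}\gamma(u)$ with $\operatorname{dist}(\alpha,2\pi\Z)\ge\pi/2-o(1)$, so that $|\gamma(u)+\gamma(\tilde u)|\le3/2$ for large $D$.

For each triple $(u,j,\pm)$ with $|u|=4m$, take the weight $\frac12\lambda_j^\pm(u)$ from both $u$ and $\tilde u$ and combine these two terms. In total a word $u$ of length $4m$ loses at most $p(u)/2$, and a word $\tilde u$ loses at most $\sum_j\lambda_j^\mp(\tilde u)\le p(\tilde u)$. It follows that
\[
\frac{|(L^{4m-\ell}+L^{4m}+L^{4m+\ell})f(x)|}{h_m(x)}\le3-\frac{1-\mathcal E}4,\qquad\text{where}\quad\mathcal E=\sum_{|u|=4m}p(u)\prod_{j\le J}(1-a_j(u)).
\]

\emph{Most words are paired.} By \eqref{eq:quasi} and the bounds on $h_m$, we have $p(u)\le\ee^{C(1+V_m)}\nu[u]\le D\,\nu[u]$. Again by \eqref{eq:quasi}, the $\nu$-expectation of $a_j^+$, conditioned on the letters before block $j$, is at least $c\ee^{-V_{2m}}D^{-1/2}\ge1/D$. So $\mathcal E\le D(1-1/D)^J\to0$.

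For large $D$ the operator $B=\frac13(L^{4m-\ell}+L^{4m}+L^{4m+\ell})$ therefore has norm at most $23/24$ on $E_m$. Thus $\|f\|_m\le24\|f-Bf\|_m\le96m\|f-Lf\|_m$ for all $f\in E_m$.
\end{proof}

We can now control the resolvent on a strip of width $c/D$.

\begin{proposition}\label{prop:resolvent}
Let $\Theta\subset\R$ be compact and contain no non-zero resonant frequency. There are $c,C>0$ such that, for all large scales $D$, the function
\[
R_D(z)=(I-L_{D,z})^{-1}+\frac{\Pi_D}{z\mean_D},
\]
with values in the operators on $E_D$, is holomorphic on $\{z\mid\operatorname{dist}(z,\im\Theta)<c/D\}$ and has norm at most $CD$ there.
\end{proposition}
\begin{proof}
\emph{Near zero.} Let $0<|z|\le1$, $f\in E_D$, $g=f-L_{D,z}f$ and $f^\perp=f-\Pi_Df$. All norms are $\|\cdot\|_D$. By Lem.~\ref{lem:propagate}, and since $\nu_D(g)=\nu_D((1-\ee^{z\xi_D})f)$,
\[
\|f^\perp\|\le12D\big(\|g\|+C|z|\|f\|\big),\qquad\nu_D(g)=-z\mean_D\nu_D(f)+O\big(|z|\|f^\perp\|+|z|^2\|f\|\big).
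\]
Consequently $\|f\|\le C(|z|^{-1}+D)\|g\|+CD|z|\|f\|$. So there is $c_0>0$ with
\begin{equation}\label{eq:low}
\|(I-L_{D,z})^{-1}\|\le C/|z|\qquad(0<|z|\le c_0/D).
\end{equation}
For fixed $D$ and $g$, the same relations show that $zf\to-\Pi_Dg/\mean_D$ as $z\to0$. Thus $R_D$ is holomorphic at $0$. By the maximum principle it is bounded by $CD$ on $|z|\le c_0/D$.

\emph{Small frequencies.} If $c_0/(2D)<|\theta|\le\theta_1$, choose the scale $d\le D$ with $c_0/2<|\theta|d\le c_0$. For small $\theta_1$ this scale is large, and \eqref{eq:low} gives $r_d(\theta)\le Kd$ with a fixed $K\ge6$. Taking $\theta_1$ so small that $d\ge D_0(K,1)$, we obtain $r_D(\theta)\le KD$ from Lem.~\ref{lem:propagate}.

\emph{The remaining frequencies.} For $\theta\in\Theta$ with $|\theta|\ge\theta_1$, Prop.~\ref{prop:cancel} provides a scale $m\ge D_0(100,1+\max_\Theta|\cdot|)$ with $r_m(\theta)\le96m$. Then $r_m\le100m$ on a neighbourhood of $\theta$. By compactness and Lem.~\ref{lem:propagate}, $r_D(\theta)\le100D$ for all these $\theta$ and all large scales $D$.

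In the last two cases a Neumann series extends the bound to $|z-\im\theta|<c/D$. The pole term is $O(D)$ there.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}}\label{sec:proofmain}
Define measures on $\Sigma_A\times\R$ by
\[
U_x=\sum_{n\ge0}\ \sum_{\sigma^ny=x}\ee^{S_n\phi(y)}\delta_{(y,S_n\xi(y))},\qquad\text{and put}\qquad u_F(t,x)=\int F(y,t-s)\dd U_x(y,s).
\]
Then $\ee^{-\delta t}N(t,x)=u_F(t,x)$. Let $U_x^D$ be the corresponding measure for $\phi_D,\xi_D$. By \eqref{eq:tail}, the $n$-th term of $U_x$ or $U_x^D$ gives mass at most $C\ee^{s_0s-\kappa n}$ to $\Sigma_A\times(-\infty,s]$. As $L_D^n\one\le C\ee^{V_D}$, it follows that
\begin{equation}\label{eq:crude}
U_x^D(\Sigma_A\times(-\infty,s])\le C\min\big(\ee^{s_0s},\ \ee^{V_D}(1+|s|)\big).
\end{equation}
Let $\mathcal K$ be the set of functions $k(r)=\frac1{2\pi}\int\hat k(\theta)\ee^{-\im\theta r}\dd\theta$, where $\hat k$ is smooth and has compact support containing no non-zero resonant frequency.

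\begin{lemma}\label{lem:band}
For $k\in\mathcal K$ there are $c,C>0$ such that, for all large scales $D$, all $f\in E_D$, $t\ge0$ and $x\in\Sigma_A$,
\[
\Big|\frac1{h_D(x)}\int f(y)k(t-s)\dd U_x^D-\frac{\nu_D(f)}{\mean_D}\int_{-\infty}^tk(r)\dd r\Big|\le C\|f\|_\infty\big(D^2\ee^{-ct/D}+D^{-1}\big).
\]
\end{lemma}
\begin{proof}
For $-s_0\le\Re z<0$ we have $P(\phi_D+\Re z\,\xi_D)<0$ by convexity. Hence
\[
\int f(y)\ee^{zs}\dd U_x^D=(I-L_{D,z})^{-1}f(x)=R_D(z)f(x)+\frac{\Pi_Df(x)}{\mean_D}\int_0^\infty\ee^{zs}\dd s.
\]
Put $z=\im\theta-\beta$, integrate against $\hat k(\theta)\ee^{-\im\theta t}/2\pi$, and let $\beta\searrow0$, using \eqref{eq:crude} and Prop.~\ref{prop:resolvent}. The expression to be estimated becomes $|I(0)|/2\pi$, where
\[
I(\varrho)=\int\Big(\hat k-\im\varrho\hat k'-\tfrac12\varrho^2\hat k''\Big)(\theta)\,\Phi(\theta-\im\varrho)\dd\theta,\qquad\Phi(\theta)=\ee^{-\im\theta t}\,\frac{R_D(\im\theta)f(x)}{h_D(x)}.
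\]
Let $0\le\varrho\le c/D$ with $c$ small. On the support of $\hat k$ we have $|\Phi(\theta-\im\varrho)|\le CD^2\|f\|_\infty\ee^{-\varrho t}$, because $\|f\|_D\le CD\|f\|_\infty$. Integration by parts gives
\[
I'(\varrho)=-\frac\im2\varrho^2\int\hat k'''(\theta)\Phi(\theta-\im\varrho)\dd\theta.
\]
The claim follows by comparing $I(0)$ with $I(c/D)$.
\end{proof}

Put $F^\flat=F$ in the non-lattice case, and $F^\flat(y,r)=a^{-1}\int_0^aF(y,r+r')\dd r'$ in the lattice case.

\medskip\noindent\emph{Step 1: tuned sequences.} We claim that, along every tuned sequence $(D,t)$ and for every continuous $F$ of compact support,
\begin{equation}\label{eq:claim}
u_{F^\flat}(t,x)/H(t,x)\to G(F)\qquad\text{uniformly in }x.
\end{equation}
Let $x$ vary arbitrarily along the sequence, and let $m_D$ be the image of $U_x^D/h_D(x)$ under $(y,s)\mapsto(y,t-s)$. There is a non-negative $k\in\mathcal K$ with $k\ge1$ on $[0,1]$. Lem.~\ref{lem:band} at time $t-j$ then shows that $m_D(\Sigma_A\times[j,j+1])\le C$ for all integers $j\le t/2$. By \eqref{eq:crude}, $m_D(\Sigma_A\times[t/2,\infty))\le Ct^2$.

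Hence subsequential vague limits $m$ exist, the masses $m(\Sigma_A\times[j,j+1])$ are bounded, and integrals of Schwartz functions pass to the limit. For locally constant $f$, let $m_f$ be the projection of $f\,m$ to $\R$ minus $\nu(f)\,\mathrm{Leb}/\mean$. By Lem.~\ref{lem:band} and \eqref{eq:ratio}, $m_f$ annihilates $\mathcal K$. So its Fourier transform is supported on the non-zero resonant frequencies.

In the non-lattice case this gives $m_f=0$. In the lattice case, take any $k$ with $\hat k$ smooth and compactly supported. Then $m_f*k$ is bounded and has finite spectrum in $\frac{2\pi}a\Z\setminus\{0\}$. It is therefore a trigonometric polynomial with integral zero over each interval of length $a$, and it follows that $m_f*\one_{[0,a]}=0$. In both cases $m(F^\flat)=G(F)$, and so $m_D(F^\flat)\to G(F)$.

It remains to pass from $U_x^D$ to $U_x$. For a large constant $C_1$, the terms with $n\ge C_1t$ contribute $O(\ee^{-t})$ to the integral of $F^\flat(y,t-s)$ against either measure, whereas $h_D\ge1/t$. For $n<C_1t$, both $S_n\phi-S_n\phi_D$ and $S_n\xi-S_n\xi_D$ are $O(tv_D)=o(1)$. Uniform continuity of $F^\flat$ and the local bound on $m_D$ give $u_{F^\flat}(t,x)/h_D(x)-m_D(F^\flat)\to0$. Since $H(t,x)/h_D(x)\to1$ by \eqref{eq:ratio}, the claim follows.

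\medskip\noindent\emph{Step 2: all times.} Under \ref{A}, every sequence $t\to\infty$ can be tuned, so \eqref{eq:claim} holds as $t\to\infty$. Moreover, \eqref{eq:ratio} shows that $H(t+O(1),x)/H(t,x)\to1$ uniformly.

Under \ref{B} we have $\PF h=h$, and \eqref{eq:ratio} gives $H(t,\cdot)/h\to1$ uniformly along a tuned sequence. Bounds on $\PF^n\one/h$ persist as $n$ increases, so this convergence holds for all $t\to\infty$. Let $\e>0$. By Step 1 there is $T$ such that $F^\flat(\cdot,r)=0$ for $r\ge T$, and
\[
|u_{F^\flat}(r,y)/h(y)-G(F)|\le\e\qquad(T-\|\xi\|_\infty\le r\le T,\ y\in\Sigma_A).
\]
Let $(Y_n)$ be the Markov chain started at $x$ which moves from $y'$ to $y\in\sigma^{-1}y'$ with probability $\ee^{\phi(y)}h(y)/h(y')$, and put $T_n=S_n\xi(Y_n)$. For $t>T$ let $\tau$ be the first $n$ with $T_n>t-T$. It is almost surely finite, because $U_x(\Sigma_A\times(-\infty,t-T])<\infty$. The times before $\tau$ do not contribute to $u_{F^\flat}(t,x)$, so the strong Markov property gives
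\[
\frac{u_{F^\flat}(t,x)}{h(x)}=\E\,\frac{u_{F^\flat}(t-T_\tau,Y_\tau)}{h(Y_\tau)}.
\]
As $t-T_\tau\in[T-\|\xi\|_\infty,T)$, the right hand side is within $\e$ of $G(F)$. So \eqref{eq:claim} holds as $t\to\infty$ in this case too.

\medskip\noindent\emph{Step 3: general $F$.} Let $m_{t,x}$ be the image of $U_x/H(t,x)$ under $(y,s)\mapsto(y,t-s)$, so that $\widehat N(t,x)=m_{t,x}(F)$. For all $s\in\R$ we have
\[
U_x(\Sigma_A\times[s-1,s])\le CH(\max(s,0),x).
\]
For large $s$ this follows from Step 2, and for the other $s$ from \eqref{eq:tail}. Since $\PF^{n+j}\one=\PF^n(\PF^j\one)$, the ratio $\PF^{n+j}\one/\PF^n\one$ lies in $[\Lambda_j^{-1},\Lambda_j]$. Therefore
\begin{equation}\label{eq:dom}
m_{t,x}(\Sigma_A\times[j,j+1])\le C\Lambda_{|j|}\qquad(t\ge0,\ j\in\Z).
\end{equation}
By Step 2, the measures $F\mapsto m_{t,x}(F^\flat)$ converge vaguely to $\nu\otimes\mathrm{Leb}/\mean$, uniformly in $x$. They also satisfy \eqref{eq:dom}, because $\Lambda_{j+1}\le C\Lambda_j$. Condition \ref{R1} and the portmanteau theorem give convergence for compactly supported truncations of $F$, and \ref{R2} controls the tails. Thus $m_{t,x}(F^\flat)\to G(F)$, which proves (i).

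In the lattice case, $u_{F^\flat}(t,x)=a^{-1}\int_t^{t+a}u_F(r,x)\dd r$. Since $\widehat N$ is bounded by \eqref{eq:dom} and $H(t+O(1),x)/H(t,x)\to1$, the first statement of (ii) follows. Averaging gives (iii).

Finally, suppose that $\xi-\zeta=\psi-\psi\circ\sigma$ as in (ii). Then $S_n\xi(y)\in\psi(y)-\psi(x)+a\Z$ whenever $\sigma^ny=x$. Take any sequence along which $t\to\infty$, $t+\psi(x)\to\beta$ modulo $a$, and $m_{t,x}\to m$ vaguely. The limit is carried by the graphs $r=\beta-\psi(y)+la$, so that
\[
m(F)=\sum_{l\in\Z}\int F(y,\beta-\psi(y)+la)\dd m_l(y)
\]
for some measures $m_l$ on $\Sigma_A$. The identity $m(F^\flat)=G(F)$ for all test functions forces $m_l=a\nu/\mean$. With \eqref{eq:dom} and \ref{R2}, this proves the second statement of (ii). \qed

\subsection{Proof of Thm.~\ref{thm:counter}}\label{sec:proofcounter}
We start from a rare event which creates an irrational `debt' on the clock. Debts are repaid slowly, modulo one. Isolated clusters of debts are cleared completely, and the others are passed to the next level, where they are much rarer.

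\medskip\noindent\emph{The scales.} Let $V_n\ge\gamma\log\log n$ for large $n$, with $\gamma>0$, and put $\e=\gamma/20$. Let $K$ be a large integer and $\alpha_0=K$. Given $\alpha_k$, let $\beta_k$ be the least integer with
\[
Z_k:=\sum_{\alpha_k<j\le\beta_k}v_{3j}\ge\e,\qquad\text{and put}\qquad\alpha_{k+1}=6\beta_k.
\]
Since $nv_n\to0$, for large $K$ and all $k$ we have
\begin{equation}\label{eq:scales}
\beta_k>2\alpha_k,\qquad v_{3\alpha_k}\ge\e/\beta_k\ge2v_{3\alpha_{k+1}},\qquad V_{\alpha_{k+1}}-V_{\alpha_k}\le5\e.
\end{equation}
For the last bound, note that minimality of $\beta_k$ gives $V_{3\beta_k}-V_{3\alpha_k+3}<3\e$. Hence $\gamma\log\log\alpha_k\le V_K+5\e k$. As $V_K=o(\log K)$,
\begin{equation}\label{eq:growth}
\log\alpha_k\le\sqrt K\,(3/2)^k.
\end{equation}

\medskip\noindent\emph{The construction.} Let $(X_n)_{n\in\Z}$ be fair coin tosses, let $\mu$ be the Bernoulli measure, and put $x^{(n)}=X_nX_{n-1}\cdots$. We abbreviate $g(x^{(n)})$ to $g(n)$. All rules below apply to every sequence and commute with translations of time, so they define functions on $\{0,1\}^{\N}$. We construct real functions $g_k$ of the first $\alpha_k$ letters, starting from $g_0=\sqrt2\,\one_{[0^K]}$.

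Given $g_k$, write $\alpha=\alpha_k$ and $\beta=\beta_k$, and call $n$ a \emph{debt time} of level $k$ if $g_k(n)\ne0$. If the last debt time not after $n$ is $n-j$, and $\alpha<j\le\beta$, put
\[
p_k(n)=\frac{v_{3j}}{Z_k}\Big\{\sum_{i=0}^{\alpha}g_k(n-j-i)\Big\},
\]
where $\{\cdot\}$ is the fractional part. Otherwise put $p_k(n)=0$.

Divide the debt times into \emph{clusters} by linking any two at distance at most $\beta$. A cluster is \emph{small} if its diameter is at most $\alpha$. Its \emph{span} is the union of the intervals $[m,m+\beta]$ over its points $m$. Spans are disjoint intervals, and $e_k=g_k-p_k$ vanishes outside them. On the span of a small cluster, the values of $p_k$ add up to the fractional part of the sum of $g_k$. Therefore
\begin{equation}\label{eq:small}
\text{the sum of $e_k$ over the span of a small cluster is an integer.}
\end{equation}
Let $e_k'$ be zero on the spans of small clusters and equal to $e_k$ elsewhere, and define
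\[
g_{k+1}(n)=e_k'(n-2\beta).
\]
This value is determined by $g_k$ on $[n-5\beta,n]$, hence by the first $\alpha_{k+1}$ letters of $x^{(n)}$.

If $g_{k+1}(n)\ne0$, then $[n-3\beta,n-2\beta]$ contains a point of a cluster which is not small. So $[n-5\beta,n]$ contains two debt times at distance greater than $\alpha$. These are independent events, and thus $\varrho_k=\mu(g_k\ne0)$ satisfies $\varrho_{k+1}\le\alpha_{k+1}^2\varrho_k^2$. With $\varrho_0=2^{-K}$ and \eqref{eq:growth} we obtain, for large $K$,
\begin{equation}\label{eq:rare}
\log\varrho_k\le2^k\big(-K\log2+6\sqrt K\big)\le-2^{k-1}K,\qquad\sum_{k\ge0}\alpha_{k+1}\varrho_k\le\tfrac14.
\end{equation}
Finally, set
\[
\xi=2+g_0-\sum_{k\ge0}p_k.
\]

\medskip\noindent\emph{Regularity of $\xi$.} We have $0\le p_k\le v_{3\alpha_k}/\e$. By \eqref{eq:scales}, the series converges uniformly and $\xi\ge1$ for large $K$.

A non-zero value of $p_k$, with $j$ as in its definition, is at most $v_{3j}/\e$ and is determined by the first $j+2\alpha_k\le3j$ letters. So if $x$ and $y$ share their first $n$ letters and $p_k(x)\ne p_k(y)$, then each of the two values is either zero or has $3j>n$. Hence $\var_np_k\le v_{\max(n,3\alpha_k)}/\e$, and $\var_np_k=0$ if $n\ge3\beta_k$. The first $k$ with $3\beta_k>n$ contributes at most $v_n/\e$, and by \eqref{eq:scales} the later ones together contribute at most $2v_n/\e$. As $g_0$ is locally constant, $\xi\in\mathcal F_v$.

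At a fixed point of $\sigma$, either all times or no times are debt times, so every $p_k$ vanishes. Thus $\xi(1^\infty)=2$ and $\xi(0^\infty)=2+\sqrt2$, and $\xi$ is non-lattice.

\medskip\noindent\emph{Failure of the renewal theorem.} Let
\[
Y=\{x\mid g_k(\sigma^ix)=0\text{ for all }k\ge0\text{ and }0\le i\le3\beta_k\}.
\]
By \eqref{eq:rare}, $\mu(Y)\ge3/4$. Put $T_n=\sum_{i=1}^n\xi(x^{(i)})$. We claim that
\begin{equation}\label{eq:integer}
x^{(0)},x^{(n)}\in Y\quad\Longrightarrow\quad T_n\in\Z.
\end{equation}
Indeed, no span of level $k$ then meets $[-2\beta_k,0]$ or $[n-2\beta_k,n]$. So $\sum_{i=1}^ng_{k+1}(i)=\sum_{i=1}^ne_k'(i)$, and every span meeting $[1,n]$ is contained in it. By \eqref{eq:small},
\[
\sum_{i=1}^n(g_k-p_k-g_{k+1})(i)\in\Z.
\]
Once $3\beta_k\ge n$, both $g_k$ and $p_k$ vanish on $[1,n]$. Summing over $k$ proves \eqref{eq:integer}.

By the ergodic theorem, almost surely $T_n/n\to\mean=\mu(\xi)$, and $x^{(n)}$ visits $Y$ with frequency $\mu(Y)$. Now $N(t,x)=\E_x\#\{n\mid t-\frac12\le T_n\le t\}$. Since $\xi\ge1$, bounded convergence and \eqref{eq:integer} give, for $\mu$-almost every $x\in Y$,
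\[
\lim_{m\to\infty}\frac1m\int_0^mN(t,x)\dd t=\frac1{2\mean},\qquad\liminf_{m\to\infty}\frac1m\sum_{j=0}^mN(j,x)\ge\frac{\mu(Y)}{\mean}\ge\frac3{4\mean}.
\]
Hence $N(t,x)$ does not converge as $t\to\infty$. \qed

\end{document}
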